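\documentclass{amsart}
\usepackage{amssymb}

\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\O{\mathcal{O}}
\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\v{\varphi}
\def\p{\partial}
\def\we{\wedge}
\def\om{\omega}
\def\PB{\left\{\cdot\,,\cdot\right\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Formal deformations of Jacobian Poisson structures]
{Formal deformations of Jacobian Poisson structures with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give normal forms for all formal deformations of the Poisson structure attached to an arbitrary polynomial $\v\in\C[x,y,z]$, outside a hypersurface which depends only on $\v$. Up to equivalence and up to a factor, a deformation is either given by a closed $1$-form, or pulled back from the plane by one of finitely many rational maps. Over the generic fibre of $\v$, a first order deformation extends to all orders as soon as it extends to order three, and three cannot be replaced by two. For $\v$ square-free and weight homogeneous, we prove that all finite order deformations on the whole of $\C^3$ extend if and only if the first Betti number of the Milnor fibre is zero.
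\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Poisson structure on a commutative $\C$-algebra $\A$ is a Lie bracket $\pi_0$ which is a derivation in each argument. A \emph{formal deformation} of $\pi_0$ is a $\C[[\nu]]$-bilinear Poisson structure $\pi_0+\pi_1\nu+\pi_2\nu^2+\cdots$ on $\A[[\nu]]$; modulo $\nu^{n+1}$, it is called a deformation \emph{of order $n$}. Two deformations are \emph{equivalent} when they differ by an automorphism of $\A[[\nu]]$ congruent to the identity modulo $\nu$. Since Kontsevich's theorem \cite{K}, these objects are known to govern deformation quantization. They can rarely be listed, because the equation to be solved at a given order depends on all the earlier choices.

From now on $\A=\C[x,y,z]$. Contraction with $dx\we dy\we dz$ identifies a skew-symmetric biderivation with the $1$-form
$$\om=\{y,z\}\,dx+\{z,x\}\,dy+\{x,y\}\,dz,$$
and the Jacobi identity becomes $\om\we d\om=0$. The \emph{Jacobian} Poisson structure $\PB_\v$ of a polynomial $\v$ corresponds to $d\v$. In \cite{P}, Pichereau asks, among other questions:
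\begin{enumerate}
\item[$\bullet$] Formula: can all formal deformations be written down, up to equivalence?
\item[$\bullet$] Extendibility: which deformations of finite order can be continued?
\item[$\bullet$] Properties: what remains of the initial structure, for instance of its Casimir $\v$?
\end{enumerate}
She answers them when $\v$ is weight homogeneous with an isolated singularity. Every deformation then extends, and is equivalent to $\chi\,d\Phi$ with $\chi,\Phi\in\A[[\nu]]$.

In that case the general fibre of $\v$ is simply connected. For other polynomials a deformation can have holonomy along the loops of the fibre, and the answers change. For example $d(xyz)+\nu\,yz\,dx$ has no non-constant formal Casimir. The results we know of in this direction assume mild singularities. Cerveau and Sc\'ardua prove that the first integral persists when $\{\v=0\}$ is irreducible with normal crossings in codimension one \cite{CS1}. For a product of two such homogeneous factors, under further hypotheses, they show that a family $d\v+\nu\om_1$ with $\deg\om_1\leq\deg d\v$ is exact or pulled back from the plane \cite{CS2}. Perturbations of the bracket of the Whitney umbrella are studied in \cite{LMPZ}.

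Our main result gives a formula with no assumption of homogeneity, no assumption on the singularities and no bound on degrees.

\begin{thm}\label{main}
Let $\v\in\A$ be a polynomial whose general fibre is irreducible. There exist the following data, depending only on $\v$:
\begin{enumerate}
\item[$\bullet$] a non-zero polynomial $\delta\in\A$;
\item[$\bullet$] finitely many finite-dimensional spaces $\Theta_i$ of $1$-forms over $\A[1/\delta]$, and products $\varrho_i(t)=\prod_a(t-a)^{q_a}$ with $q_a\in\Q$, such that $\theta/\varrho_i(\v)$ is closed for all $\theta\in\Theta_i$;
\item[$\bullet$] finitely many pairs $(u_j,v_j)$ of rational functions such that $\v\in\C(u_j,v_j)$;
\end{enumerate}
such that every formal deformation of $\PB_\v$ is equivalent, over $\A[1/\delta]$, to
\begin{align}
&\chi\,\bigl(d\v+G(\v)\,\theta\bigr), && G\in\nu\,\C(t)[[\nu]],\quad \theta\in\Theta_i[[\nu]],\tag{I}\\
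\intertext{or to}
&\chi\,\bigl(d\v+P(u_j,v_j)\,du_j+Q(u_j,v_j)\,dv_j\bigr), && P,Q\in\nu\,\C(u,v)[[\nu]],\tag{II}
\end{align}
where $\chi\in1+\nu\A[1/\delta][[\nu]]$. Conversely, \emph{(I)} and \emph{(II)} satisfy the Jacobi identity for every choice of $\chi,G,\theta,P,Q$.
\end{thm}

The hypothesis on the general fibre costs nothing (Remark \ref{composite}). The data have a geometric meaning. The $\Theta_i$ are the common eigenspaces of the monodromy on the first cohomology of the fibre, and the pairs $(u_j,v_j)$ come from the maps of the generic fibre onto hyperbolic curves. The localization only removes finitely many fibres of $\v$, except in case (II) with a compact curve. In case (I) with $G\neq0$, the Casimir $\v$ is replaced by the integral of the closed form $(d\v/G+\theta)/\varrho_i$. Thus every deformation is either integrable by a quadrature or two-dimensional.

We next consider extendibility over the algebra $\A^{gen}=\A\otimes_{\C[\v]}\C(\v)$ of the generic fibre.

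\begin{thm}\label{three}
Let $\v$ be as in Theorem \ref{main}. A first order deformation of $\PB_\v$ over $\A^{gen}$ extends to a formal deformation over $\A^{gen}$ if and only if it extends to order three. For $\v=(x^3-y^3)(y^3-z^3)(z^3-x^3)$, there is a first order deformation over $\A$ which extends to order two over $\A$, but not to order three, even over $\A^{gen}$.
\end{thm}

Proposition \ref{cone} lists the first order deformations which extend. Our last theorem involves no localization. Its first part determines exactly how far the extendibility theorem of \cite{P} goes among square-free weight homogeneous polynomials.

\begin{thm}\label{global}
Let $\v\in\A$ be non-constant, square-free and homogeneous for positive weights. Let $r$ be the number of its irreducible factors and let $F=\{\v=1\}$.
\begin{enumerate}
\item[(a)] Every finite order deformation of $\PB_\v$ over $\A$ extends to the next order if and only if $b_1(F)=0$. In this case every formal deformation is equal to $\chi\,d\Phi$, with $\chi,\Phi\in\A[[\nu]]$.
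\item[(b)] Suppose that $b_1(F)=r-1$. A formal deformation $\om$ over $\A$ is of type \emph{(II)}, or there is a non-zero $h\in\A[[\nu]]$ such that $\om/h$ is closed. Such an $h$ always exists if $\pi_1(\C^3\setminus\{\v=0\})$ is abelian, for instance if $\v$ is homogeneous and defines a nodal curve.
\end{enumerate}
\end{thm}

In Section \ref{sec:hol} we work with a fibration of any dimension. We attach to a deformation a representation of the fundamental group of the fibre, and we prove by Hodge theory that it is abelian or factors through a curve. The closest earlier result is due to Claudon, Loray, Pereira and Touzet \cite{CLPT}, who obtain such an alternative for representations in formal diffeomorphisms fixing a point. Ours need not fix any point, since no fibre of $\v$ has to remain a leaf. The idea of studying flat connections in Morgan's model by means of maps to curves comes from \cite{MPPS,PS}, where the Lie algebra is contained in $\mathfrak{sl}_2$ and special classes of varieties are treated. In Section \ref{sec:dim3} we prove the three theorems.

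\section{Formal deformations of a fibration}\label{sec:hol}

\subsection{Preliminaries}\label{prelim}

Let $X$ be a smooth affine variety, $S\subset\C$ a Zariski open set, and $\v:X\to S$ a smooth surjective morphism with connected fibres $F_t$. We write $t$ both for the coordinate of $S$ and for the function $\v$. We assume that $\v$ is \emph{good}, meaning that $X$ is the complement of a relative normal crossing divisor in a smooth projective family over $S$. This can always be achieved by shrinking $S$. Then $\v$ is topologically locally trivial, the relative de Rham cohomology $\HH^i=\HH^i(X/S)$ is a free $\O(S)$-module with fibres $H^i(F_t,\C)$, and the Gauss--Manin connection $\nabla=\nabla_{d/dt}$ has regular singularities \cite{D1}.

A \emph{deformation of $dt$} is a series $\om=dt+\nu\om_1+\cdots\in\Omega^1(X)[[\nu]]$ with $\om\we d\om=0$. We write $\om\approx\tilde\om$ if $\tilde\om=\chi\,\Psi^*\om$, where $\chi\in1+\nu\O(X)[[\nu]]$ and $\Psi$ is the exponential of a series of vector fields divisible by $\nu$.

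Fix a vector field $\p$ on $X$ with $\p t=1$, and let $L$ be its Lie derivative. We identify relative forms with forms whose contraction with $\p$ vanishes. On these, $d=d_v+dt\we L$, where $d_v$ is the relative differential. The operator $L$ commutes with $d_v$ and induces $\nabla$. After division by $\om(\p)$, a deformation reads $dt-\beta$ with $\beta$ relative, and $\om\we d\om=0$ is equivalent to
\begin{equation}\label{MC}
d_v\beta+\beta\we L\beta=0.
\end{equation}

The following lemma is the usual step in the computation of Melnikov functions (compare \cite{F}). It holds equally for deformations of finite order at least $n$.

\begin{lma}\label{step}
Let $\om\equiv\tilde\om \bmod\nu^n$ be two deformations of $dt$, with $n\geq1$. Then $\om_n-\tilde\om_n$ defines a class $e(\om,\tilde\om)\in\HH^1$. If this class is zero, an equivalence $\approx$ which is trivial modulo $\nu^n$ makes $\om$ congruent to $\tilde\om$ modulo $\nu^{n+1}$.
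\end{lma}
\begin{proof}
The coefficient of $\nu^n$ in the two integrability conditions gives $dt\we d(\om_n-\tilde\om_n)=0$. If $\om_n-\tilde\om_n=du+a\,dt$, take $\Psi=\exp(-\nu^nu\p)$ and $\chi=1-\nu^na$.
\end{proof}

\subsection{The holonomy of a deformation}\label{holonomy}

Let $t_0\in S$ and $F=F_{t_0}$, and let $\sigma$ be a local holomorphic section of $\v$ at $t_0$. The equation $dT\we\om=0$ reads $d_vT+\beta\,LT=0$. By (\ref{MC}) and the Poincar\'e lemma along the fibres, it has near $\sigma(t_0)$ a unique solution $T=t+\nu T_1+\cdots$ with holomorphic coefficients such that $T\circ\sigma=t$. Every other local solution is a function of $T$.

The $T_n$ are iterated integrals along the fibres, so they continue along every path in $F$. Continuation along $g\in\pi_1(F)$ changes $T$ into $\rho(g)\circ T$, where $\rho(g)$ belongs to the group of substitutions $t+\nu\,\C\{t-t_0\}[[\nu]]$. With the appropriate order of composition, $\rho$ is a homomorphism, the \emph{holonomy} of $\om$. We put
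$$\ell(g)=\log\rho(g)\in\nu\,\C\{t-t_0\}[[\nu]]\,\p_t .$$

\begin{lma}\label{hol}
\begin{enumerate}
\item[(a)] Changing $\sigma$, or replacing $\om$ by $\tilde\om\approx\om$, conjugates $\rho$.
\item[(b)] If $\sigma$ is defined on a disc in $S$, the coefficients of $\ell(g)$ are holomorphic on this disc, and their germs give the holonomy at each of its points.
\item[(c)] If $\om\equiv\tilde\om\bmod\nu^n$, then $\ell(g)-\tilde\ell(g)\equiv\nu^n\bigl(\int_g e(\om,\tilde\om)\bigr)\p_t \bmod \nu^{n+1}$.
\end{enumerate}
\end{lma}
\begin{proof}
The series $\Psi^*T$ is a first integral of $\chi\Psi^*\om$ with the same continuation rule as $T$, and renormalizing a first integral conjugates $\rho$. This proves (a). The iterated integrals depend holomorphically on $t$, which proves (b). In (c), we have $T-\tilde T\equiv\nu^nU\bmod\nu^{n+1}$, where $d_vU$ is the restriction of $\om_n-\tilde\om_n$ to the fibres.
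\end{proof}

By Lemmas \ref{step} and \ref{hol}, $\rho$ is trivial if and only if $\om\approx dt$.

\subsection{The deformation equation in the Gysin model}\label{gysin}

A \emph{pencil} of $F$ is a surjective morphism $p:F\to C$ with connected general fibre, onto a smooth curve of negative Euler characteristic, up to isomorphism of $C$. It induces a surjection of fundamental groups. There are finitely many pencils \cite[Section V]{A}, and the subspaces $p^*H^1(C)\subset H^1(F)$ attached to two distinct pencils meet only in $0$ \cite[Theorem C]{DPS}.

Assume from now on that $m=\dim F\geq2$. Write $F=M\setminus D$, with $M$ smooth projective and $D=\bigcup D_i$ a simple normal crossing divisor. The \emph{Gysin model} $\G=\G(M,D)$ is a commutative differential graded algebra, defined over $\Q$, with $\G^0=\C$ and
$$\G^1=H^1(M)\oplus\bigoplus_i\C\,\epsilon_i,\qquad
\G^2=H^2(M)\oplus\bigoplus_iH^1(D_i)\,\epsilon_i\oplus\bigoplus_{i<j}H^0(D_i\cap D_j)\,\epsilon_i\epsilon_j .$$
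The product is given by restriction and cup product, $d$ vanishes on $H^\bullet(M)$, and $d\epsilon_i=[D_i]$. We use the following theorem of Morgan \cite{M}, in its functorial form \cite{CH}: \emph{in the homotopy category of commutative differential graded $\C$-algebras, $\G(M,D)$ is isomorphic to the algebra of smooth complex forms on $F$, naturally for morphisms of pairs.}

Let $K$ be a field which embeds in $\C$, with a derivation $a\mapsto a'$. In this paragraph coefficients are extended from $\Q$ to $K$. For $\eta=\xi+\sum r_i\epsilon_i$, with $\xi\in H^1(M)$ and $r_i\in K$, the equation
\begin{equation}\label{MCG}
d\eta+\eta\,\eta'=0
\end{equation}
has three components:
\begin{align}
&\xi\we\xi'+\textstyle\sum_i r_i[D_i]=0,\label{E1}\\
&r_i'\,\xi|_{D_i}=r_i\,\xi'|_{D_i}\quad\text{for all } i,\label{E2}\\
&r_ir_j'=r_i'r_j\quad\text{whenever } D_i\cap D_j\neq\emptyset.\label{E3}
\end{align}

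Fix an ample class $H$ and write $a\cdot b=\int_Ma\,b\,H^{m-2}$. By the Hodge index theorem, this form on divisor classes is non-degenerate, with exactly one positive sign. A \emph{fibration} is a morphism $q:M\to B$ onto a smooth projective curve, with connected fibres. By Zariski's lemma, the form is negative semi-definite on the components of a fibre, with kernel spanned by the fibre. Consequently:
\begin{enumerate}
\item[(Z)] A $K$-linear combination of components of fibres, which is orthogonal to every component of its support, is a combination of whole fibres.
\end{enumerate}

\begin{lma}\label{hodge}
\begin{enumerate}
\item[(a)] Let $a,b\in H^1(M)$ be independent. Suppose that $a\we b$ is a combination of classes $[D_i]$, $i\in J$, and is orthogonal to all of them. Then $a,b\in q^*H^1(B)$ for some fibration $q$.
\item[(b)] Let $\Gamma$ be a connected union of components of $D$ whose intersection matrix is degenerate. If a non-zero $a\in H^1(M)$ vanishes on each component of $\Gamma$, then $a\in q^*H^1(B)$ for a fibration $q$ which has a fibre with support $\Gamma$.
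\end{enumerate}
\end{lma}
\begin{proof}
All the structures involved are rational, so we may take $K=\C$. Let $W\neq0$ be a rational sub-Hodge structure of $H^1(M)$. It defines a map $\alpha$ from $M$ to a quotient of its Albanese variety, whose $H^1$ pulls back onto $W$. Let $N$ be the pull-back of an ample class; it is nef and lies in $W\we W$. Suppose that $N\cdot P=0$ for a rational divisor class $P\neq0$ with $P^2\geq0$. The index theorem then gives $N^2=0$, so $\alpha(M)$ is a curve. The Stein factorization of $\alpha$ is a fibration $q$ with $W\subset q^*H^1(B)$.

(a) If $a\we b=0$, the statement is Catanese's isotropic subspace theorem \cite[Theorem 1.10]{C}. Otherwise, $a\we b$ lies in the radical of the span of the $[D_i]$, $i\in J$. This radical is rational and totally isotropic, so it is a line, spanned by a rational class $P$ with $P^2=0$. Take $W=\{w\mid w\we P=0\}$. It contains $a$ and $b$, and $N\we P=0$.

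(b) Let $W$ consist of the classes vanishing on each component of $\Gamma$. Then $\alpha$ contracts $\Gamma$. If $\sum n_iD_i$ is a non-zero rational vector in the kernel of the intersection matrix, then $P=\sum|n_i|D_i$ satisfies $P^2\geq0$ and $N\cdot P=0$. We obtain a fibration contracting $\Gamma$, and $\Gamma$ is the support of a fibre by (Z).
\end{proof}

For a fibration $q$, let $C=q(F)$ be the set of points of $B$ whose fibre is not contained in $D$. There is a morphism $\G(q):\G(B,B\setminus C)\to\G$, injective in degrees $1$ and $2$. It sends $\epsilon_b$ to $\sum m_i\epsilon_i$, where $q^*b=\sum m_iD_i$. So $\eta$ lies in its image if and only if $\xi\in q^*H^1(B)$ and $\sum r_iD_i$ is a combination of whole fibres.

\begin{prp}\label{key}
Let $\eta$ be a solution of \emph{(\ref{MCG})} such that $\eta$ and $\eta'$ are independent over $K$. Then there is a fibration $q$ such that $q:F\to C$ is a pencil and $\eta$ is the image under $\G(q)$ of a solution of \emph{(\ref{MCG})} on $C$.
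\end{prp}
\begin{proof}
Let $J=\{i\mid r_i\neq0\}$ and $E=\sum r_iD_i$. For $i\in J$, the restrictions of $\xi$ and $\xi'$ to $D_i$ are dependent by (\ref{E2}), so $E\cdot D_i=0$ by (\ref{E1}). Let $\Gamma_1,\dots,\Gamma_n$ be the connected components of the support of $E$, and write $E=\sum E_k$ accordingly. Then $E_k$ lies in the kernel of the intersection matrix of $\Gamma_k$, which is therefore degenerate. By (\ref{E3}), $r_i'/r_i$ has a single value $u_k$ on $\Gamma_k$.

We claim that there is a fibration $q$ such that $\xi\in q^*H^1(B)$ and the $D_i$, $i\in J$, lie in fibres.

\emph{First case: $\xi$ and $\xi'$ are independent.} Lemma \ref{hodge}(a) gives $q$ with $\xi,\xi'\in q^*H^1(B)$. If $D_i$ dominates $B$, then $H^1(B)\to H^1(D_i)$ is injective, so $i\notin J$.

\emph{Second case: $\xi\neq0$ and $\xi'=u\xi$.} As $\eta'\neq u\eta$, some $u_k$ differs from $u$. By (\ref{E2}), $\xi$ vanishes on each component of $\Gamma_k$. Lemma \ref{hodge}(b) gives $q$, with $\Gamma_k$ the support of a fibre. The other connected components do not meet this fibre, so they lie in fibres too.

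\emph{Third case: $\xi=0$.} The $u_k$ are not all equal, so $n\geq2$. As in the proof of Lemma \ref{hodge}(b), each $\Gamma_k$ carries a non-zero effective rational divisor $P_k$ with $P_k^2\geq0$. These divisors are mutually orthogonal. By the index theorem their classes are isotropic and proportional, and the intersection matrix of each $\Gamma_k$ is negative semi-definite. Since $\Gamma_k$ is connected, the kernel of this matrix is the line spanned by $P_k$, and $P_k$ has support $\Gamma_k$. Scale the $P_k$ so that their classes are equal, and write $E_k=R_kP_k$. Then $u_k=R_k'/R_k$, and (\ref{E1}) gives $\sum R_k=0$. For $n=2$ this would force $u_1=u_2$, so $n\geq3$. By Totaro's theorem \cite[Theorem 2.1]{T}, three or more disjoint connected effective divisors with proportional classes are rational multiples of fibres of one fibration.

This proves the claim. By (Z), $\eta$ is the image of an element $\eta_C$, which solves (\ref{MCG}) because $\G(q)$ is injective in degree $2$. If $C$ were $\mathbf P^1$, $\C$, $\C^*$ or an elliptic curve, equation (\ref{E1}) on $C$ would make $\eta_C$ and $\eta_C'$ dependent. Hence $F\to C$ is a pencil.
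\end{proof}

For the leading term of a solution, three orders of the equation suffice.

\begin{prp}\label{key3}
Suppose that $\nu\eta_1+\nu^2\eta_2+\nu^3\eta_3$ solves \emph{(\ref{MCG})} modulo $\nu^4$, where $\nu'=0$, and that $\eta_1,\eta_1'$ are independent over $K$. Then $\eta_1=\G(q)(\eta_C)$ for a pencil $q:F\to C$ and a closed element $\eta_C$. If $C$ is compact, then $\eta_C\we\eta_C'=0$.
\end{prp}
\begin{proof}
Write $\eta_1=\xi+\sum r_i\epsilon_i$, and let $s_i$ be the coefficient of $\epsilon_i$ in $\eta_2$. The terms of order $1$ and $2$ give (\ref{E2}) and (\ref{E3}) for $\eta_1$, together with
$$\textstyle\sum r_i[D_i]=0,\qquad \xi\we\xi'+\sum s_i[D_i]=0 .$$
If $\xi$ and $\xi'$ are dependent, then $\eta_1$ itself solves (\ref{MCG}), and Proposition \ref{key} applies.

Suppose that they are independent, and let $J$ be the set of $i$ with $(r_i,s_i)\neq(0,0)$. When $r_i=0$, the term of order $3$ in (\ref{E2}) reads $s_i'\,\xi|_{D_i}=s_i\,\xi'|_{D_i}$. So $\xi$ and $\xi'$ are dependent on $D_i$ for every $i\in J$. Lemma \ref{hodge}(a) gives $q$ with $\xi,\xi'\in q^*H^1(B)$, and the $D_i$, $i\in J$, lie in fibres as before. By (Z), both $\sum r_iD_i$ and $\sum s_iD_i$ are combinations of whole fibres contained in $D$.

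The genus of $B$ is positive, so $C$ has negative Euler characteristic if $C\neq B$. If $C=B$, both combinations are zero. Then $\xi\we\xi'=0$, and the genus is at least $2$.
\end{proof}

\subsection{The two kinds of holonomy}\label{kinds}

For a commutative differential graded algebra $\mathcal B$, the solutions $\eta\in\nu\mathcal B^1[[s]][[\nu]]$ of (\ref{MCG}), with ${}'=d/ds$, are the formal Maurer--Cartan elements of the differential graded Lie algebra $\mathcal B[[s]]\,\p_s$. A quasi-isomorphism induces a bijection on their gauge classes, both modulo a power of $\nu$ \cite{GM} and formally \cite{Y}.

The Taylor expansion $\tau(a)=\sum_k (L^ka)|_F\,s^k/k!$ is multiplicative, and it changes $d_v$ into $d$ and $L$ into $d/ds$. By (\ref{MC}), $\tau(\beta)$ solves (\ref{MCG}) in the algebra of smooth forms on $F$. Moreover $d\tau(T)+\tau(\beta)\,\tau(T)'=0$. So the Taylor expansion of $\rho$ is the monodromy of the flat connection $d+\tau(\beta)\p_s$. Up to conjugation, it depends only on the gauge class of $\tau(\beta)$.

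\begin{prp}\label{dich}
The holonomy of a deformation of $dt$ satisfies one of the following.
\begin{enumerate}
\item[(i)] There are $\lambda\in H^1(F,\C)[[\nu]]$, not divisible by $\nu$, and a series of vector fields $R$, such that $\ell(g)=\lambda(g)R$ for all $g$; or $\rho$ is trivial.
\item[(ii)] There is a pencil $p:F\to C$ such that $\rho$ factors through $\pi_1(C)$.
\end{enumerate}
\end{prp}
\begin{proof}
By Morgan's theorem, the gauge class of $\tau(\beta)$ corresponds to that of a solution $\eta\in\nu\G^1[[s]][[\nu]]$, which we may assume non-zero. The field $K=\C((s))((\nu))$ embeds in $\C$ as an abstract field, and its field of constants is $\C((\nu))$.

If $\eta$ and $\eta'$ are independent, Proposition \ref{key} and naturality show that $\tau(\beta)$ is gauge equivalent to a pull-back by a pencil. This gives (ii).

Otherwise the ratios of the coordinates of $\eta$ are constants. So $\eta=f\lambda$, with $f\in\nu\C[[s]][[\nu]]$ and $\lambda\in\G^1[[\nu]]$ not divisible by $\nu$, and (\ref{MCG}) gives $d\lambda=0$. In any $\mathcal B$, the solutions $f\lambda$ and $f(\lambda+du)$ are gauge equivalent, through $\exp(\pm uf\p_s)$. Hence gauge classes of this form correspond to each other under quasi-isomorphisms, in both directions. On $F$, the monodromy of $f\lambda$ along $g$ is $\exp(-\lambda(g)f\p_s)$. This gives (i), where $R$ has convergent coefficients because some $\lambda(g)$ is invertible.
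\end{proof}

\subsection{Normal forms}\label{normal}

We now turn each kind of holonomy into an algebraic formula.

For a character $\kappa$ of $\pi_1(S)$, let $V_\kappa\subset H^1(F,\C)$ be the subspace on which the monodromy acts by $\kappa$. Finitely many of these spaces are non-zero. The corresponding $\kappa$ have finite order, by \cite[4.2.8]{D2} applied to the graded pieces of the weight filtration. So there is a product $\varrho=\prod_{a\notin S}(t-a)^{q_a}$, with $q_a\in\Q$, such that $\varrho v$ is single-valued for every flat section $v\in V_\kappa$. By regularity, $\varrho v\in\HH^1$.

Represent $\varrho v$ by $\theta\in\Omega^1(X)$. Since $\nabla[\theta]=(\varrho'/\varrho)[\theta]$, we have $d\theta=dt\we\bigl((\varrho'/\varrho)\theta+du\bigr)$ for some $u\in\O(X)$. After replacing $\theta$ by $\theta+u\,dt$, the form $\theta/\varrho$ is closed. Doing this for a basis of $V_\kappa$ gives a space $\Theta_\kappa\simeq V_\kappa$ of $1$-forms.

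For $G\in\nu\O(S)[[\nu]]$ and $\theta\in\Theta_\kappa[[\nu]]$, the differential of $dt+G\theta$ is a multiple of $dt\we\theta$, so this form is a deformation of $dt$. If $dU=\theta/\varrho$ locally, the flow of $\varrho G\p_t$ at time $U$, applied to $t$, is a first integral. Up to conjugation, the holonomy is therefore
\begin{equation}\label{holI}
\ell(g)=\Bigl(\int_g\theta/\varrho\Bigr)\,\varrho\,G\,\p_t .
\end{equation}

\begin{prp}\label{typeI}
In case \emph{(i)} of Proposition \ref{dich}, $\om\approx dt+G\theta$ for some $\kappa$, some $G\in\nu\O(S)[[\nu]]$ and some $\theta\in\Theta_\kappa[[\nu]]$.
\end{prp}
\begin{proof}
We may assume that $\rho$ is non-trivial, so that $\ell=\lambda R$ with $R\neq0$. The identities
\begin{equation}\label{rankone}
\lambda(g_1)\,\ell(g_2)=\lambda(g_2)\,\ell(g_1)\qquad(g_1,g_2\in\pi_1(F))
\end{equation}
are invariant under conjugation. By Lemma \ref{hol}(a),(b), they persist when $t_0$ moves along a path in $S$ and $\lambda$ is transported flatly. So every monodromy transform of $\lambda$ satisfies (\ref{rankone}), and is thus a multiple of $\lambda$ by an element of $\C((\nu))$. This element is an eigenvalue of a complex matrix, so it lies in $\C$. Hence $\lambda\in V_\kappa[[\nu]]$ for some $\kappa$. Let $\theta=\theta_0+\nu\theta_1+\cdots\in\Theta_\kappa[[\nu]]$ correspond to $\lambda$. The section $[\theta_0]=\varrho\lambda_0$ of $\HH^1$ vanishes nowhere.

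Suppose that $\om\equiv dt+G\theta\bmod\nu^n$, as is the case for $n=1$ and $G=0$, and let $e$ be the class of the difference. By (\ref{holI}), both holonomies satisfy (\ref{rankone}). Lemma \ref{hol}(c) then gives $\lambda_0(g_1)\int_{g_2}e=\lambda_0(g_2)\int_{g_1}e$. So $e$ is proportional to $[\theta_0]$ near $t_0$, and hence $e=u[\theta_0]$ with $u\in\O(S)$. Replace $G$ by $G+\nu^nu$ and apply Lemma \ref{step}. The process converges $\nu$-adically.
\end{proof}

A \emph{pencil of $\v$} is a morphism from the generic fibre of $\v$ onto a curve, defined over $\C(t)$, which becomes a pencil over an algebraic closure. This closure is isomorphic to $\C$, so there are finitely many. Shrinking $S$, we extend them to morphisms $p_j:X\to Y_j$ over $S$ which induce pencils on all the fibres, with $Y_j\to S$ an affine or a projective family of curves. Put $Y_j^\circ=Y_j$ in the affine case. In the projective case, let $Y_j^\circ$ be the complement of a multisection. Put $X_j^\circ=p_j^{-1}(Y_j^\circ)$. Shrinking $S$ again, we assume that $X_j^\circ$ and $Y_j^\circ$ are affine and good over $S$. These choices depend only on $\v$.

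\begin{lma}\label{descent}
Let $0\neq c\in\HH^1$. There is a point $t_0\in S$ such that every pencil $p$ of $F_{t_0}$ with $c(t_0)\in p^*H^1(C)$ is the restriction of some $p_j$.
\end{lma}
\begin{proof}
Let $k\subset\C$ be a countable algebraically closed field over which $\v$, the $p_j$ and $c$ are defined, and take $t_0\notin k$. Then $F_{t_0}$ is obtained from the generic fibre over $k(t)$ through $k(t)\simeq k(t_0)\subset\C$. The class $c(t_0)$ is non-zero, and it is defined over $k(t_0)$ in algebraic de Rham cohomology. The group $\mathrm{Aut}(\C/k(t_0))$ fixes $c(t_0)$ and permutes the pencils together with their subspaces $p^*H^1(C)$. Since these subspaces meet only in $0$, it fixes $p$. So $p$ descends to $k(t_0)\simeq k(t)$, and it defines a pencil of $\v$.
\end{proof}

\begin{thm}\label{general}
Let $\om$ be a deformation of $dt$ on $X$. Either $\om\approx dt+G\theta$ on $X$, as in Proposition \ref{typeI}, or $\om\approx p_j^*\alpha$ on $X_j^\circ$, for some $j$ and some $\alpha\in dt+\nu\,\Omega^1(Y_j^\circ)[[\nu]]$.
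\end{thm}
\begin{proof}
Suppose that $\om\not\approx dt$. By Lemma \ref{step}, we may assume that $\om\equiv dt\bmod\nu^{n_0}$ for some $n_0$, with $c=e(\om,dt)\neq0$. Choose $t_0$ as in Lemma \ref{descent}, and apply Proposition \ref{dich} at $t_0$. Case (i) is Proposition \ref{typeI}. In case (ii), Lemma \ref{hol}(c) shows that $c(t_0)$ vanishes on the kernel of $\pi_1(F)\to\pi_1(C)$. So $c(t_0)\in p^*H^1(C)$, and $p$ is the restriction of some $p_j$.

We now work on $X_j^\circ$. Let $F^\circ\to C^\circ$ be the map induced by $p_j$ over $t_0$, and let $N$ be the kernel of the surjection $\pi_1(F^\circ)\to\pi_1(C^\circ)$. The holonomy of $\om$ is trivial on $N$. Since $Y_j^\circ$ is a surface, every $p_j^*\alpha$ is a deformation of $dt$, and its holonomy is also trivial on $N$.

Suppose that $\om\equiv p_j^*\alpha\bmod\nu^n$, and let $e$ be the class of the difference. By Lemma \ref{hol}(c), $\int_ge=0$ near $t_0$ for all $g\in N$. So $e$ lies in the flat subbundle $p_j^*\HH^1(Y_j^\circ/S)$ near $t_0$, and hence everywhere. Write $e=[p_j^*\gamma]$, replace $\alpha$ by $\alpha+\nu^n\gamma$, apply Lemma \ref{step}, and continue by induction.
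\end{proof}

\section{Formal deformations of Poisson structures in dimension three}\label{sec:dim3}

\subsection{The formal deformations of $\PB_\v$}

Let $\v\in\A$ have irreducible general fibre. Take $X=\v^{-1}(S)\subset\C^3$, with $S$ small enough for Section \ref{sec:hol} to apply.

\begin{proof}[Proof of Theorem \ref{main}]
An automorphism $\Psi$ transforms the Poisson structure $\om$ into $\Psi^*\om/\mathrm{Jac}(\Psi)$. So $\om\approx\tilde\om$ means exactly that the Poisson structure $\om$ is equivalent to $\chi\tilde\om$ for some $\chi\equiv1\bmod\nu$.

Each surface $Y_j$ is dominated by an open subset of $\C^3$, so it is rational by Castelnuovo's theorem. Its function field is a subfield $\C(u_j,v_j)$ of $\C(x,y,z)$ containing $\v$. Take for the $\Theta_i$ the spaces $\Theta_\kappa$, including the zero space. Choose $\delta$ such that $\{\delta\neq0\}$ is contained in $X$ and in all the $X_j^\circ$. The two cases of Theorem \ref{general} are then (I) and (II). The converse was checked in Paragraph \ref{normal}, since the condition $\om\we d\om=0$ is insensitive to a factor $\chi$.
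\end{proof}

\begin{rem}\label{composite}
Any non-constant polynomial is $f(\v)$, with $f\in\C[t]$ and $\v$ as above, and its bracket is $f'(\v)\PB_\v$. After removing the zeros of $f'$ from $S$, the same proof shows that its deformations are equivalent to $f'(\v)$ times (I) or (II).
\end{rem}

\begin{rem}
A form on $X$ becomes polynomial when it is multiplied by a high power of $\prod_{a\notin S}(\v-a)$. So every non-zero $\Theta_\kappa$, and every pencil with $Y_j$ affine, produces deformations with non-trivial holonomy which are defined on the whole of $\C^3$.
\end{rem}

\subsection{Extendibility of first order deformations}

In this paragraph, forms and classes are taken over $\C(t)$. A first order deformation $d\v+\nu\om_1$ over $\A^{gen}$ has a class $c=[\om_1]\in\HH^1$.

\begin{prp}\label{cone}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The deformation extends to a formal deformation over $\A^{gen}$.
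\item[(b)] It extends to order three over $\A^{gen}$.
\item[(c)] Either $c$ and $\nabla c$ are dependent, or $c=p_j^*\bar c$ for some $j$ and some $\bar c\in\HH^1(Y_j/S)$ with $\bar c\we\nabla\bar c=0$ in $\HH^2(Y_j/S)$.
\end{enumerate}
\end{prp}
\begin{proof}
Clearly (a) implies (b). Assume (b), with $c$ and $\nabla c$ independent. Shrink $S$ so that the third order deformation is defined on $X$, and choose $t_0$ as in Lemma \ref{descent}. As in Paragraph \ref{kinds}, we get a solution of (\ref{MCG}) modulo $\nu^4$ in the Gysin model. Its first term $\eta_1$ is the Taylor expansion of $-c$ in a flat basis. Apply Proposition \ref{key3} with $K=\C((s))$. The resulting pencil is the restriction of some $p_j$. The conditions in (c) hold to infinite order at $t_0$, hence everywhere. Note that $\HH^2(Y_j/S)=0$ if $Y_j$ is affine.

Assume (c). By Lemma \ref{step}, it suffices to find a formal deformation whose first order class is $c$, and we may assume $c\neq0$. If $c$ and $\nabla c$ are dependent, then $c$ spans a flat line. So $c=f[\theta]$ with $f\in\C(t)$ and $\theta$ in some $\Theta_\kappa$, and we take $dt+\nu f\theta$. If $c=p_j^*\bar c$ with $Y_j$ affine, we represent $\bar c$ by a form $\gamma$ and take $dt+\nu p_j^*\gamma$.

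There remains the case where $Y_j$ is projective over $S$ and $\bar c,\nabla\bar c$ are independent. By Jouanolou's construction, there is a torsor $Z\to Y_j$ under a vector bundle, with $Z$ affine. It has the same relative de Rham cohomology as $Y_j$, and $p_j$ lifts to $Z$ because $X$ is affine. So it suffices to solve (\ref{MC}) on $Z$ with $[\beta_1]=-\bar c$.

The term $\beta_2$ exists because $\bar c\we\nabla\bar c=0$. Suppose that $\beta_1,\dots,\beta_n$ have been found, with $n\geq2$. The obstruction to $\beta_{n+1}$ is the class of the closed form $\sum_{i+k=n+1}\beta_i\we L\beta_k$ in $\HH^2(Y_j/S)\simeq\C(t)$. Add to $\beta_n$ a closed form of class $e$, with $\bar c\we e=0$. The obstruction changes by
$$-\bar c\we\nabla e-e\we\nabla\bar c=-2\,e\we\nabla\bar c .$$
The cup product on a compact curve is non-degenerate and $\bar c,\nabla\bar c$ are independent, so this change can take any value. The obstruction can thus be removed at every order.
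\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Only the example remains. It uses the Milnor fibre which Zuber showed to be non-formal \cite{Z}. The polynomial $\v=(x^3-y^3)(y^3-z^3)(z^3-x^3)$ is in two ways a product of three cubics with sum zero. One is visible, and the other is given by
$$(x-\zeta y)(y-\zeta z)(z-\zeta x)=-\zeta(x^2y+y^2z+z^2x)+\zeta^2(xy^2+yz^2+zx^2),\qquad\zeta^3=1 .$$
Each defines a map from $F=\{\v=1\}$ to the curve $\{q_1q_2q_3=1,\ q_1+q_2+q_3=0\}$, which is an elliptic curve $B$ minus three points. The general member of the first linear system of cubics is irreducible and does not belong to the second. So these maps factor through two distinct pencils of $F$.

The monodromy of $F$ induces an automorphism of $B$ of order three which fixes the points at infinity. Its eigenvalues on $H^1(B)$ are therefore the two primitive cube roots of unity. Choose eigenvectors $a$ and $b$, pulled back from $B$ by the first and the second map respectively, such that
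$$c=t^{1/3}a+t^{2/3}b$$
is single-valued on $\C^*$. Then $c\in\HH^1$ and $c\we\nabla c=\frac13\,a\we b$.

The class $a\we b$ extends to a smooth compactification of $F$, so it has weight at most $2$. It is invariant under the monodromy, so it comes from the complement of the nine lines in $\mathbf P^2$, whose $H^2$ is pure of weight $4$. Hence $a\we b=0$. So (\ref{MC}) has a solution $\nu\beta_1+\nu^2\beta_2$ modulo $\nu^3$ on $\{\v\neq0\}$, with $[\beta_1]=c$. For large $n$, the form
$$d\v-\nu\,\v^n\beta_1-\nu^2\v^{2n}\beta_2$$
is a second order deformation over $\A$. Its first order class and the derivative of this class span the plane generated by $a$ and $b$. This plane lies in no $p^*H^1(C)$, since $a$ and $b$ belong to distinct pencils. By Proposition \ref{cone}, the first order term has no extension to order three.
\end{proof}

\subsection{The weight homogeneous case}

Let $\v=f_1\cdots f_r$ be as in Theorem \ref{global}. Denote by $w$ and $w_i$ the weighted degrees of $\v$ and $f_i$, and by $\vec e$ the Euler vector field. The set $\Sigma=\{d\v=0\}$ lies in $\{\v=0\}$ and has dimension at most one.

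We take $S=\C^*$ and $X=\{\v\neq0\}$. The fibre $F$ is connected, and $X$ is the quotient of $F\times\C^*$ by a free action of a cyclic group. An equivariant compactification of $F$ shows that $\v$ is good. The monodromy has finite order. The invariant part of $H^1(F)$ has dimension $r-1$; it is spanned by the $df_i/f_i$, whose sum is zero on $F$.

\begin{lma}\label{poles}
If $u\in\A[1/\v]$ and $du\we d\v$ is polynomial, then $u\in\A+\C[1/\v]$.
\end{lma}
\begin{proof}
We may assume that $u=P/\v^n$, with $n\geq1$ and $P$ homogeneous and not divisible by $\v$. Then $dP\we d\v$ vanishes on $\{\v=0\}$. So $P$ is constant on each component of this cone, and non-zero on one of them. Hence $P$ has degree zero.
\end{proof}

The argument for the next lemma is the one used in \cite{CS1} for normal crossings.

\begin{lma}\label{trivial}
A formal deformation over $\A$ with trivial holonomy is equal to $\chi\,d\Phi$, with $\chi,\Phi\in\A[[\nu]]$. If $b_1(F)=0$, every deformation over $\A$, formal or of finite order, has this form.
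\end{lma}
\begin{proof}
Suppose that $\om\equiv\chi\,d\Phi\bmod\nu^n$. The class of the difference vanishes, by Lemma \ref{hol}(c) or because $\HH^1=0$. So the coefficient of $\nu^n$ in the difference is a polynomial form $du+a\,d\v$, with $u,a\in\A[1/\v]$. By Lemma \ref{poles} we may take $u\in\A$. Then $a\in\A$, because $\dim\Sigma\leq1$. Replace $\Phi$ by $\Phi+\nu^nu$ and $\chi$ by $\chi+\nu^na$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}(a)]
If $b_1(F)=0$, Lemma \ref{trivial} gives the result. Suppose that $b_1(F)\neq0$. It suffices to find a first order deformation with no formal extension.

Choose a homogeneous polynomial $1$-form $\gamma$, with $d\v\we d\gamma=0$ and $[\gamma]\neq0$ in $\HH^1$, of the smallest possible degree $k>0$. Its periods are multiples of $t^{k/w}$, so $\nabla[\gamma]\neq0$. If $d\gamma=d\v\we\gamma_1$ with $\gamma_1$ polynomial, we could take $\gamma_1$ homogeneous of degree $k-w$, and its class would be $\nabla[\gamma]$. By minimality,
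\begin{equation}\label{notdiv}
d\gamma\notin d\v\we\Omega^1(\C^3).
\end{equation}
Choose a linear form $\psi$ such that $\vec e(\psi)+\gamma(\vec e)$ does not vanish identically on any curve in $\Sigma$. Suppose that $d\v+\nu(d\psi+\gamma)$ extends to a formal deformation $\om$, and let $I\subset\A[[\nu]]$ be the ideal generated by the three coefficients of $\om$.

We claim that no prime $\mathfrak p\supset I$ has height at most $2$. Otherwise, let $\mathfrak q$ be a prime minimal over $\mathfrak p+(\nu)$; it exists because $\nu$ lies in the Jacobson radical. The ring $\A[[\nu]]$ is regular, so $\mathfrak q$ has height at most $3$. It contains $\nu$ and the partial derivatives of $\v$. Hence $\mathfrak q$ is generated by $\nu$ and the ideal of a curve in $\Sigma$, and $\nu\notin\mathfrak p$.

The one-dimensional local domain $(\A[[\nu]]/\mathfrak p)_{\mathfrak q}$ has a local embedding in a ring $\mathbf k[[s]]$, for some field $\mathbf k\supset\C$. There the coefficients of $\om$ vanish, so the partial derivatives of $\v$ have order at least $\mathrm{ord}\,\nu$. Also
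$$0=\om(\vec e)=w\,\v+\nu\,\bigl(\vec e(\psi)+\gamma(\vec e)+\nu(\cdots)\bigr),$$
and the bracket is a unit by the choice of $\psi$. So $\mathrm{ord}\,\v=\mathrm{ord}\,\nu>0$. But the chain rule gives $\mathrm{ord}\,\v-1=\mathrm{ord}(d\v/ds)\geq\mathrm{ord}\,\nu$. This contradiction proves the claim.

We conclude by division, as in Malgrange's theorem \cite{Mal}. By the claim, the Koszul complex defined by $\om\we\cdot$ is exact in degree $2$. As $\om\we(d\om/\nu)=0$, we get $d\om/\nu=\om\we\gamma_1$ for a $1$-form $\gamma_1$ over $\A[[\nu]]$. Modulo $\nu$, this contradicts (\ref{notdiv}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}(b)]
The hypothesis $b_1(F)=r-1$ says that the monodromy acts trivially on $H^1(F)$. If $\om$ is not of type (II), the proof of Theorem \ref{general} shows that its holonomy is of kind (i). If $\pi_1(X)$ is abelian, then so is its subgroup $\pi_1(F)$, the monodromy is trivial and $F$ has no pencil. The holonomy is then always of kind (i). For nodal curves, $\pi_1(X)$ is abelian by \cite{LS}. So it remains to construct $h$ for holonomy of kind (i).

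If the holonomy is trivial, take $h=\chi$ in Lemma \ref{trivial}. Otherwise Proposition \ref{typeI} gives $\om=\chi\Psi^*(dt+G\theta)$ on $X$. Here $G\neq0$, the form $\theta$ is closed, and we may take $\theta_0=\sum c_j\,df_j/f_j$ with the $c_j$ not all equal. The series $h=\chi\Psi^*G\in\A[1/\v][[\nu]]$ satisfies
\begin{equation}\label{factor}
h\,d\om=dh\we\om .
\end{equation}
We show that it has no poles.

Choose $i$ with $\sum_jc_jw_j\neq c_iw$. Let $x_0$ be a smooth point of $\{\v=0\}$ lying on $\{f_i=0\}$, and let $\sigma$ be a section of $\v$ through $x_0$, over a small disc $\Delta$ centred at $0$. Using the weighted action of $\C^*$, define loops
$$g_t:\ u\longmapsto u\cdot\sigma(tu^{-w}),\qquad |u|=1 .$$
The loop $g_t$ lies in $\{\v=t\}\setminus\Sigma$ for all $t\in\Delta$, including $t=0$. The construction of Paragraph \ref{holonomy} applies along these loops, so the coefficients of $\ell(g)$ are holomorphic on all of $\Delta$. For $t\neq0$, the period of $\theta_0$ on $g_t$ is $2\pi\sqrt{-1}\,(\sum_jc_jw_j-c_iw)\neq0$. So $\ell(g)\neq0$, by (\ref{holI}).

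Near $x_0$, write $\om=a\,dT$ with $a$ invertible. By (\ref{factor}), $h=a\,k(T)$, where the coefficients of $k$ are holomorphic on a punctured disc. Since $h$ and $\om$ are single-valued, the vector field $k\p_t$ is invariant under $\rho(g)$. It therefore commutes with $\ell(g)$, and so it is a $\C((\nu))$-multiple of $\ell(g)$. Hence the coefficients of $k$ are holomorphic at $0$, and those of $h=\sum h_n\nu^n$ are holomorphic at $x_0$.

Finally, if $h_0,\dots,h_{n-1}\in\A$, then (\ref{factor}) shows that $dh_n\we d\v$ is polynomial. By Lemma \ref{poles}, $h_n\in\A+\C[1/\v]$. It has no pole at $x_0$, so $h_n\in\A$.
\end{proof}

\section{Final remarks}

\begin{enumerate}
\item The proofs of Theorem \ref{main} and Proposition \ref{cone} use the dimension only to pass from brackets to $1$-forms. They hold, with the relation $\approx$, for integrable deformations of $d\v$ on $\C^n$, for every $n\geq3$.
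\item In a formal differential graded Lie algebra, a first order deformation which extends to order two extends to all orders. So the example in Theorem \ref{three} is a Jacobian bracket on $\C^3$ whose Poisson complex is not formal.
\item Theorem \ref{main} does not describe a deformation along the fibres which have been removed, and we do not claim that its parameters are unique. Theorem \ref{global}(a) shows that a singular fibre can impose further obstructions. A classification over $\A$ itself, for every $\v$, remains open.
\end{enumerate}

\end{document}
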